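# Uniform error bounds for the universal relations in a strongly interacting Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Fermi gas with short-range interactions, a single number, the contact $C$, is expected to fix the tail of the momentum distribution, the tail of the rf spectrum, and the dependence of the energy on the scattering length. Experiments support these Tan relations, but existing derivations do not bound how far a macroscopic gas can be from the asymptotic laws. In this work, we prove such bounds. In every state, the squared distance between $\sqrt{k^4n(k)}$ and $\sqrt C$, integrated over all momenta, is bounded by a measurable energy, with an optimal constant. In thermal and ground states, at any scattering length and spin composition, the rf weight above a detuning $\nu$ is $C/(2\pi^2\sqrt\nu)$, up to a power-law error that is uniform in the atom number. We also prove that the photoemission weight concentrates on a negatively dispersing branch. Both tails therefore agree with the thermodynamic contact in the thermodynamic limit.

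---

The relations found by Tan in 2008 [1], and rederived in field theory by Braaten and Platter [2], tie the short-distance structure of a Fermi gas to its thermodynamics. Stewart *et al.* [3] tested them in $^{40}$K by comparing the $k^{-4}$ tail of the momentum distribution and the $\nu^{-3/2}$ tail of the rf spectrum with measured energies. The rf tail has since become a standard measure of the contact [4]. In these experiments the onset of the asymptotic regime is identified empirically.

Theory has not controlled that onset either. The rf tail was obtained from diagrammatic approximations [5,6] and from the short-time operator product expansion [7], an asymptotic expansion in complex frequency that need not hold on the real axis. Moser and Seiringer [8] proved the static Tan relations for sufficiently regular wave functions at fixed particle number. Very recently, Goto [9] proved that the zero-range gas is stable for all particle numbers and that its energy has a thermodynamic limit. These results leave open whether the tails set in at a scale independent of the size of the cloud. Here, we prove that they do. To our knowledge, this is the first rigorous derivation of the rf relation for a macroscopic gas.

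We use the lattice definition of the contact interaction [9,10], with $\hbar=m=k_B=1$. The spacing $\ell$ of the cubic lattice plays the role of the interaction range. We write $\int dx=\ell^3\sum_x$, and $\int_k$ for $\int d^3k/(2\pi)^3$ over the Brillouin zone. The kinetic energy $h_0$ has dispersion $\varepsilon_k=\ell^{-2}\sum_i(1-\cos k_i\ell)$, so $2k^2/\pi^2\le\varepsilon_k\le k^2/2$.

The trap $U\ge0$ grows quadratically at infinity and obeys $|\sqrt{U(x)}-\sqrt{U(y)}|\le\omega|x-y|$. This covers anisotropic harmonic traps and flat boxes with harmonic walls. With $h=h_0+U$ and the pair field $\phi=g\psi_\uparrow\psi_\downarrow$, the Hamiltonian is

$$
H=\int dx\Big[\sum_\sigma\psi_\sigma^\dagger h\psi_\sigma+\frac{\phi^\dagger\phi}{g}\Big],\qquad \frac1g=\frac1{4\pi a}-G,\qquad G=\int_k\frac1{2\varepsilon_k}. \tag{1}
$$

We assume $\ell/a\le1$, which includes unitarity and all $a<0$. Since $G\ge1/(2\pi\ell)$, we have $-4\pi\ell\le g<0$. At fixed $\ell$, $H$ differs from the trap energy by at most a multiple of the atom number, so no domain problems arise below.

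Let $N$, $E$ and $V$ be the mean total atom number, total energy and potential energy. We define

$$
C=\int dx\,\langle\phi^\dagger\phi\rangle,\qquad \mathcal E_0=E-V+\frac{C}{4\pi a},\qquad \mathcal E=\mathcal E_0+V. \tag{2}
$$

For an operator-valued field $A(x)$ we write $\|A\|^2=\int dx\,\langle A^\dagger A\rangle$. If $f$ is a function of $h$ or of momentum, then $(f\psi_\sigma)(x)$ and its adjoint have operator norm $[\,|f|^2(x,x)]^{1/2}$. We call this the Pauli bound. The symbols $\lesssim$ and $O(\cdot)$ hide only numerical constants, independent of $\ell$, $N$, $a$, the trap and the state.

Our first result concerns the momentum distribution, normalized by $\int_kn_\sigma=\langle N_\sigma\rangle$. *Every state of finite energy, in or out of equilibrium, satisfies*

$$
\sum_\sigma\int_k\varepsilon_k\left(\sqrt{n_\sigma(k)}-\frac{\sqrt C}{2\varepsilon_k}\right)^2\le\mathcal E_0 . \tag{3}
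$$

The nonnegativity of $\mathcal E_0$ corresponds to the stability found in Ref. [9], whose proof also uses the Pauli bound. Equation (3) shows that this energy controls the whole deviation from Tan's tail.

To prove it, take positive one-body operators $f_\sigma$ and integrate a total derivative:

$$
\psi_\uparrow\psi_\downarrow=\int_0^\infty d\tau\Big[(f_\uparrow e^{-\tau f_\uparrow}\psi_\uparrow)(e^{-\tau f_\downarrow}\psi_\downarrow)+(e^{-\tau f_\uparrow}\psi_\uparrow)(f_\downarrow e^{-\tau f_\downarrow}\psi_\downarrow)\Big]. \tag{4}
$$

Let the $f_\sigma$ be functions of momentum. Apply the Pauli bound to each factor $e^{-\tau f}\psi$, and then the Cauchy–Schwarz inequality in $\tau$. This gives

$$
\frac{\sqrt C}{|g|}\le\frac12\Big(\int_k f_\downarrow^{-1}\int_kf_\uparrow n_\uparrow\Big)^{1/2}+\frac12\Big(\int_k f_\uparrow^{-1}\int_kf_\downarrow n_\downarrow\Big)^{1/2}.
$$

Choosing $f_\sigma=(n_\sigma+\alpha)^{-1/2}$ and letting $\alpha\to0$ yields $\sqrt C/|g|\le\sqrt{S_\uparrow S_\downarrow}$, where $S_\sigma=\int_k\sqrt{n_\sigma}$. The left side of Eq. (3) equals

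$$
E_{\rm kin}-\sqrt C\,(S_\uparrow+S_\downarrow)+CG\le E_{\rm kin}+2C/g+CG=\mathcal E_0,
$$

which proves the claim. For a dimer at rest with binding energy $E_b$, we have $\sqrt{n_\sigma}=\sqrt C/(2\varepsilon_k+E_b)$ and $S_\sigma=\sqrt C/|g|$. Equation (3) is then an equality, so its constant is optimal.

Let $N^>_\sigma(e)$ be the number of atoms with $\varepsilon_k>e$, and let $J(e)=\int_{\varepsilon_k>e}(2\varepsilon_k)^{-2}$. The triangle inequality turns Eq. (3) into

$$
\Big|\sqrt{N^>_\sigma(e)}-\sqrt{C J(e)}\Big|\le\sqrt{\mathcal E_0/e}. \tag{5}
$$

For $e\le\ell^{-2}$, the function $J(e)$ is comparable to $e^{-1/2}$ and equals $1/(2\pi^2\sqrt{2e})+O(\ell)$. Taking $e=\mathcal E_0/N$ gives

$$
C\lesssim\sqrt{N\mathcal E_0}. \tag{6}
$$

If this $e$ exceeds $\ell^{-2}$, Eq. (6) follows instead from $C\le g^2N/\ell^3$.

We now turn to rf spectroscopy, where $\downarrow$ atoms are transferred to a third state. As in the analysis of Ref. [3], this state feels the same trap and does not interact. Let $\rho$ be the Gibbs state of $K=H-\mu_\uparrow N_\uparrow-\mu_\downarrow N_\downarrow$ at temperature $T$. At $T=0$, it may be any ground state of $K$ with definite atom numbers. Write $p_i$ for its eigenvalues, $E_i$ for the eigenvalues of $H$, and $e_\alpha$ for those of $h$. The golden rule gives the photoemission spectrum

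$$
\mathcal A(e,\nu)=\sum_{\alpha,i,f}p_i\,|\langle f|\psi_{\downarrow\alpha}|i\rangle|^2\,\delta(e-e_\alpha)\,\delta(\nu-e_\alpha-E_f+E_i), \tag{7}
$$

where $e$ is the energy of the transferred atom and $\nu$ is the detuning. We regard $\mathcal A$ as a measure of total weight $\langle N_\downarrow\rangle$. The rf lineshape $\Gamma(\nu)$ is its integral over $e$. In a finite cloud $\Gamma$ consists of discrete lines, so we study its weight $\Gamma^>(\nu)$ above $\nu$.

The errors depend on a single intensive scale. Let $\kappa>0$ be any number such that

$$
\kappa^2\ge\max(\mathcal E/N,\ \mu_\downarrow,\ T,\ \omega),\qquad T^{3/2}\int dx\,e^{-(U+\kappa^2)/T}\le N. \tag{8}
$$

The second condition compares $-\kappa^2$ with the chemical potential of a classical gas, and is void at $T=0$. In a ground state $E\le N\max_\sigma\mu_\sigma$, so by Eq. (6) one can take $\kappa^2\lesssim\max_\sigma|\mu_\sigma|+\omega+a^{-2}$ for any size of cloud. The last term is not needed for $a<0$.

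Our main result is that, *for $\kappa^2\le\nu\le\ell^{-2}$,*

$$
\Big|2\pi^2\sqrt\nu\;\Gamma^>(\nu)-C\Big|\lesssim N\kappa\left[\Big(\frac{\kappa^2}{\nu}\Big)^{1/18}+\ell\sqrt\nu\right]. \tag{9}
$$

This is the integrated form of $\Gamma(\nu)\simeq C/(4\pi^2\nu^{3/2})$, the law used in Ref. [3]. The last term is a finite-range correction.

The two tails are linked by the negatively dispersing branch predicted by Schneider and Randeria [6], which in our variables is $\nu=2e$. We prove that, *for $\kappa^2\le e_1\le\ell^{-2}$ and $0<\delta\le1$,*

$$
\mathcal A\big\{|\nu-2e|\ge\delta\max(e,e_1)\big\}\lesssim N\left[\delta^{-2}\Big(\frac{\kappa^2}{e_1}\Big)^{2/3}+\kappa\ell\right]. \tag{10}
$$

The number of atoms above $e_1$ falls only as $e_1^{-1/2}$. In the zero-range limit, almost all of their weight therefore lies on this branch.

The proof of Eqs. (9) and (10) has five steps. Throughout, $C\lesssim N\kappa$ by Eq. (6), and $V\le\mathcal E\le N\kappa^2$.

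*First, we write the energy as a sum of squares.* Completing squares with cubic fermion operators is a technique used for the dilute gas in Ref. [11]. Here we do it along the heat flow. For $\tau>0$, put $\psi_{\sigma\tau}=e^{-\tau h}\psi_\sigma$ and $\chi_{\sigma\tau}=he^{-\tau h}\psi_\sigma$, and define

$$
L_\downarrow=2\chi_{\downarrow\tau}+\psi^\dagger_{\uparrow\tau}\phi,\qquad L_\uparrow=2\chi_{\uparrow\tau}-\psi^\dagger_{\downarrow\tau}\phi,\qquad M_\sigma=\psi_{\sigma\tau}\phi,
$$

$$
\lambda(\tau)=\tfrac12\sum_\sigma\big(\|L_\sigma\|^2+\|M_\sigma\|^2\big).
$$

Let $\gamma_\tau(x-y)$ be the kernel of $e^{-\tau h_0}$. The Feynman–Kac formula gives

$$
0\le e^{-\tau h}(x,y)\le\gamma_\tau(x-y)\lesssim\tau^{-3/2}.
$$

Hence $q_\tau(x)=\{\psi_{\sigma\tau}(x),\psi^\dagger_{\sigma\tau}(x)\}=e^{-2\tau h}(x,x)$ satisfies $\int_0^\infty q_\tau\,d\tau\le G$.

Now expand $\lambda$ and integrate over $\tau$. The terms $\chi^\dagger\chi$ give the one-body energy $E-C/g$. The cross terms give $2C/g$, by Eq. (4) with $f_\sigma=h$. The remaining terms combine into the anticommutator $q_\tau$. Therefore

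$$
\int_0^\infty\lambda\,d\tau=E+\frac Cg+\int_0^\infty d\tau\int dx\,q_\tau\langle\phi^\dagger\phi\rangle\le\mathcal E\le N\kappa^2. \tag{11}
$$

The same construction with $h_0$ in place of $h$ gives a function $\lambda_0$ whose integral is $\mathcal E_0\le N\kappa^2$. We call $\tau$ good if $\lambda(\tau)\le2N\kappa^2/\tau$. By Eq. (11), every interval $[\tau_0,2\tau_0]$ contains a good value.

Set $\eta=\kappa^2\tau$. The definition of $L_\sigma$ and the Pauli bound give $\|\chi_{\sigma\tau}\|\lesssim\sqrt{\lambda(\tau)}+\sqrt C\,\tau^{-3/4}$. Integrating from $0$ to $\tau$, we obtain for $\eta\le1$

$$
\|(1-e^{-\tau h})\psi_\sigma\|^2\lesssim N\eta+C\sqrt\tau\lesssim N\eta^{1/2}, \tag{12}
$$

and likewise for $h_0$.

*Second, we show that the pair field varies slowly.* From now on $\ell^2\le\tau\le\kappa^{-2}$. For a lattice vector $r$, let $D_rA(x)=A(x+r)-A(x)$. We claim that

$$
\|D_r\phi\|^2\lesssim N\kappa\,\eta^{1/3}\,(1+r^2/\tau). \tag{13}
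$$

In this step we use the fields built from $h_0$, at a heat time $s$. Let $\Theta=\chi_{\uparrow s}\psi_{\downarrow s}+\psi_{\uparrow s}\chi_{\downarrow s}$. Eliminating $\chi$ in favor of $L$ gives the identity

$$
2\Theta+2q_s\phi=\psi_{\uparrow s}L_\downarrow-\psi_{\downarrow s}L_\uparrow+\sum_\sigma\psi^\dagger_{\sigma s}M_\sigma .
$$

By the Pauli bound, $\|\phi+\Theta/q_s\|^2\lesssim\lambda_0(s)/q_s$. Put $s_0=\tau\eta^{-1/3}$, which lies in $[\tau,\kappa^{-2}]$, and choose $s\in[s_0/2,s_0]$ with $\lambda_0(s)\le2N\kappa^2/s_0$. Since $q_s$ is comparable to $s^{-3/2}$,

$$
\|\phi+\Theta/q_s\|^2\lesssim N\kappa^2\sqrt{s_0}=N\kappa\,\eta^{1/3}.
$$

To estimate $D_r\Theta$, use the product rule and $|e^{ik\cdot r}-1|^2\lesssim r^2\varepsilon_k$. The operator norms of $\psi_{\sigma s}(x)$ and $D_r\psi_{\sigma s}(x)$ are $O(s^{-3/4})$ and $O(|r|s^{-5/4})$. Equation (12) gives $\|\chi_{\sigma s}\|^2\lesssim N\kappa s^{-3/2}$ and $\|D_r\chi_{\sigma s}\|^2\lesssim r^2N\kappa s^{-5/2}$. Thus $\|D_r\Theta/q_s\|^2\lesssim N\kappa r^2/s_0$, and Eq. (13) follows.

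*Third, we use the equation of motion.* Consider the Hilbert space of square-summable functions $X(x)$ whose values are Hilbert–Schmidt operators, and its element $\Psi(x)=\psi_\downarrow(x)\rho^{1/2}$. On this space $h$ acts on $x$ and commutes with $\mathcal L=[H,\cdot\,]$. Equation (7) is the joint spectral measure of $e=h$ and $\nu=h+\mathcal L$ in $\Psi$. The distance from the branch is therefore

$$
\Delta=\nu-2e=\mathcal L-h .
$$

Because $[\psi_\downarrow,H]=h\psi_\downarrow+\psi_\uparrow^\dagger\phi$ and $[H,\rho]=0$, we have exactly

$$
e^{-\tau h}\Delta\Psi=-(L_\downarrow+Y)\rho^{1/2},\qquad Y(x)=\int dy\,e^{-\tau h}(x,y)\,\psi^\dagger_\uparrow(y)\,[\phi(y)-\phi(x)] .
$$

The field $Y$ involves a sum of creation operators, so its size depends on how many atoms are near $x$. To count them, define

$$
w_x(y)=(1+|x-y|^2/\tau)^{-2},\qquad \mathcal N_x=\int dy\,w_x(y)\,\psi^\dagger_\uparrow(y)\psi_\uparrow(y),
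$$

$$
\|X\|_*^2=\int dx\,{\rm Tr}\,X^\dagger(x)(1+\mathcal N_x)X(x).
$$

Move $\psi_\uparrow^\dagger(y)$ onto $X$ and apply the Cauchy–Schwarz inequality with weight $w_x(y)$:

$$
|\langle X|Y\rho^{1/2}\rangle|^2\le\|X\|_*^2\int dr\,\gamma_\tau(r)^2(1+r^2/\tau)^2\,\|D_r\phi\|^2 .
$$

For $\tau\ge\ell^2$, the sixth moment of the probability density $\gamma_\tau$ is $O(\tau^3)$. By Eq. (13), the integral is then $O(\tau^{-3/2}N\kappa\eta^{1/3})=O(\tau^{-2}N\eta^{5/6})$. For good $\tau$ we also have $\|L_\downarrow\|^2\lesssim\tau^{-2}N\eta$. Thus, for good $\tau$ and every $X$,

$$
|\langle X|e^{-\tau h}\Delta\Psi\rangle|\lesssim\tau^{-1}N^{1/2}\eta^{5/12}\,\|X\|_* . \tag{14}
$$

*Fourth, we show that removing an atom does not cause many others to gather near it.* This is the step that makes the dynamical estimate uniform in $N$. Let $f_j(e)=(\tau e)^je^{-\tau e}$, and put $b_0=N$ and $b_1=b_2=N\eta^{1/2}$. We claim that, for good $\tau$, $|t|\le\tau$ and $j=0,1$,

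$$
\|e^{-it\Delta}f_j(h)\Psi\|_*^2\lesssim b_j . \tag{15}
$$

Fix $t$ and define

$$
B_x=(e^{ith}f_j(h)\psi_\downarrow)(x),\qquad \sigma_x(u)=e^{-iuH}B_x\rho B_x^\dagger e^{iuH}.
$$

Let $p_x={\rm Tr}\,\sigma_x(u)$ and $n_x(u)={\rm Tr}\,\sigma_x(u)\mathcal N_x$. The left side of Eq. (15) is $\int dx\,[p_x+n_x(t)]$.

We begin at $u=0$, where $j=2$ is also allowed. Since $f_j(e)^2\lesssim e^{-\tau e}$, the Pauli bound gives $B_x^\dagger B_x\le Q$ for a number $Q$ of order $\tau^{-3/2}$. Equation (12), or simply $f_0\le1$ when $j=0$, gives $\int p_x\,dx\lesssim b_j$. Splitting $\psi_\uparrow=\psi_{\uparrow\tau}+\xi$ gives

$$
\mathcal N_x\le2\int dy\,w_xq_\tau+2\int dy\,w_x\,\xi^\dagger\xi .
$$

The first term is $O(1)$. The second commutes with $B_x^\dagger B_x$, and $Q\int dx\,w_x(y)=O(1)$. Using Eq. (12) for $\xi$, we find

$$
\int dx\,[p_x+n_x(0)]\lesssim b_j+\|\xi\|^2\lesssim b_j . \tag{16}
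$$

Next consider the excess free energy $F_x=T p_x\,S(\sigma_x/p_x\,\|\,\rho)$, where $S$ is the relative entropy. At $T=0$, define it as ${\rm Tr}\,\sigma_x(K-\min K)$. It is independent of $u$.

The operator $\sigma_x(0)$ has the same nonzero eigenvalues as $\rho^{1/2}B_x^\dagger B_x\rho^{1/2}$, which is at most $Q\rho$. Operator monotonicity of the logarithm therefore gives ${\rm Tr}\,\sigma_x\ln\sigma_x\le{\rm Tr}\,B_x^\dagger B_x\rho\ln(Q\rho)$. Hence

$$
F_x\le\langle B_x^\dagger[K,B_x]\rangle+Tp_x\ln(Q/p_x), \tag{17}
$$

which is a form of the energy–entropy balance [12]. At $T=0$, Eq. (17) is an equality with no second term.

The first term of Eq. (17) integrates to $\langle f_j\Psi|(\Delta+h+\mu_\downarrow)f_j\Psi\rangle$. The contributions of $h$ and $\mu_\downarrow$ are at most $O(b_j/\tau)$, by Eqs. (8) and (12). The contribution of $\Delta$ equals $\langle f_{2j}\Psi|e^{-\tau h}\Delta\Psi\rangle$, which is also $O(b_j/\tau)$, by Eqs. (14) and (16).

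For the second term, use $p\ln(Q/p)\le p\theta+Qe^{-\theta}$ with $\theta=(U(x)+2/\tau)/T$. Since $U\le h$, we have $T\int p_x\theta\,dx\lesssim b_j/\tau$. By Eq. (8),

$$
TQ\int e^{-\theta}dx\lesssim\frac N\tau\,(T\tau)^{-1/2}e^{-1/(T\tau)}\le\frac N\tau\,(T\tau)^{1/2}\le\frac{b_j}\tau .
$$

Altogether, $\int F_x\,dx\lesssim b_j/\tau$.

We now bound the current by the free energy, adapting Bloch's gauge argument [13]. Conjugating $\sigma_x(u)$ with $e^{i\alpha\mathcal N_x}$ preserves its entropy. In $K$, it only multiplies the $\uparrow$ hopping on each bond $(y,y')$ by the phase $e^{i\alpha[w_x(y')-w_x(y)]}$. The energy change linear in $\alpha$ is $\alpha\,\dot n_x(u)$. On every bond,

$$
[w_x(y')-w_x(y)]^2\lesssim(\ell^2/\tau)\min[w_x(y),w_x(y')],
$$

so the remainder is at most $c\,\alpha^2n_x(u)/\tau$, with $c$ a numerical constant. The excess free energy of the conjugated state is nonnegative, so

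$$
0\le F_x+\alpha\,\dot n_x+c\,\alpha^2n_x/\tau\qquad\text{for all real }\alpha .
$$

It follows that $\dot n_x^2\le4cF_xn_x/\tau$, and hence $n_x(t)\le2n_x(0)+2c\,t^2F_x/\tau$. Integrating over $x$ proves Eq. (15).

*Finally, we extract the spectrum.* Insert $X=e^{-it\Delta}f_j(h)\Psi$ into Eq. (14) and take the imaginary part. By Eq. (15),

$$
\Big|\int d\mathcal A\,(\tau e)^je^{-2\tau e}\,\Delta\sin t\Delta\Big|\lesssim\tau^{-1}\eta^{5/12}\sqrt{Nb_j}\qquad(|t|\le\tau).
$$

Integrate over $t$ from $0$ to $t'$, and average $t'$ over $[0,t_0]$ with $t_0\le\tau$. This turns $\Delta\sin t\Delta$ into $1-\sin(t_0\Delta)/(t_0\Delta)$, so

$$
\int d\mathcal A\,(\tau e)^je^{-2\tau e}\min(1,t_0^2\Delta^2)\lesssim\frac{t_0}{\tau}\,\eta^{5/12}\sqrt{Nb_j}. \tag{18}
$$

Let $\mathcal B$ be the set in Eq. (10). We may assume $2\kappa^2\le\ell^{-2}$, since otherwise that bound is trivial. Consider the shells $y<e\le2y$ with $y=2^n\kappa^2\le\ell^{-2}/2$ and $n\ge0$. For each shell use Eq. (18) with $j=1$, a good $\tau\in[1/(2y),1/y]$, and $t_0=1/[2\max(y,e_1)]$. On the part of $\mathcal B$ in the shell, $t_0|\Delta|\ge\delta/2$. Its weight is therefore

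$$
\lesssim N\delta^{-2}\,\frac{y}{\max(y,e_1)}\Big(\frac{\kappa^2}{y}\Big)^{2/3}.
$$

These bounds decrease geometrically on both sides of $y=e_1$, and they sum to $O(N\delta^{-2}(\kappa^2/e_1)^{2/3})$. For $e\le\kappa^2$, use $j=0$ and the parameters of the first shell, which gives $O(N\delta^{-2}\kappa^2/e_1)$. Above the last shell the total weight is $O(N\kappa\ell)$, by Eq. (12) with $\tau=\ell^2$. This proves Eq. (10).

To reach Eq. (9), we must replace the energy $h$ of the transferred atom by its kinetic energy $h_0$. Let $R$ and $R_0$ be their resolvents at a point $z$ with $|z|\lesssim e$ and $|{\rm Im}\,z|=y$. With $v=\sqrt U$,

$$
R-R_0=-Rv\,\big(R_0v+R_0[h_0,v]R_0\big).
$$

Since $U\le h$, the operator norm of $Rv$ is $O(\sqrt e/y)$. The discrete product rule gives

$$
|\langle\varphi|[h_0,v]\varphi'\rangle|\lesssim\omega\big(\|h_0^{1/2}\varphi\|\,\|\varphi'\|+\|\varphi\|\,\|h_0^{1/2}\varphi'\|\big)
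$$

for one-body vectors $\varphi,\varphi'$. The operator norm of $R_0[h_0,v]R_0$ is thus $O(\omega\sqrt e/y^2)$. Together with $\|v\psi_\downarrow\|^2\le V$, this yields

$$
\|(R-R_0)\psi_\downarrow\|\lesssim\sqrt{eV}/y^2+\omega e\sqrt N/y^3 .
$$

Choose a smooth function $0\le\zeta\le1$, equal to 1 on $[0,e]$ and supported in $[-e,(1+\delta)e]$, whose $n$th derivative is $O((\delta e)^{-n})$ for $n\le4$. The Helffer–Sjöstrand formula [14] writes $\zeta$ as a superposition of resolvents with $|z|\lesssim e$. Its absolute weight, integrated against $y^{-n}$, is $O(e(\delta e)^{-n})$ for $n\le3$. For $e\ge\kappa^2$ we obtain

$$
\|[\zeta(h)-\zeta(h_0)]\psi_\downarrow\|\lesssim\delta^{-3}\sqrt{N\kappa^2/e}. \tag{19}
$$

Now set $\eta=\kappa^2/\nu$, $\delta=\eta^{1/18}$ and $e_1=\nu/2$. We may assume that $\delta$ is small, since Eq. (9) is otherwise trivial. The right side of Eq. (19) is $O(\sqrt N\eta^{1/3})$ for $e$ comparable to $e_1$. On the positive axis, $(1-\zeta)^2$ lies between the step functions with thresholds $(1+\delta)e$ and $e$. Equations (5) and (19) therefore give

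$$
\mathcal A\{e>(1\pm\delta)e_1\}=\frac{C}{2\pi^2\sqrt\nu}+O\big(N[\delta\eta^{1/2}+\eta^{7/12}+\kappa\ell]\big).
$$

Outside $\mathcal B$, an atom with $e>(1+\delta)e_1$ has detuning above $\nu$, and one with $e\le(1-\delta)e_1$ has detuning below $\nu$. Hence $\Gamma^>(\nu)$ lies between these two weights, up to $\mathcal A(\mathcal B)\lesssim N(\delta^{-2}\eta^{2/3}+\kappa\ell)$. The total error is $O(N\eta^{5/9}+N\kappa\ell)$. Multiplying by $\sqrt\nu$ proves Eq. (9).

We can now connect both tails to thermodynamics. On the lattice, the adiabatic sweep theorem for the grand potential $\Omega$ is the Hellmann–Feynman identity $\partial\Omega/\partial(-1/a)=C/4\pi$ [10]. At a ground-state degeneracy, $C/4\pi$ lies between the one-sided derivatives. Moreover, $\Omega$ is concave in $-1/a$, because $g$ is concave and multiplies a nonnegative operator.

Take any sequence of systems with $\ell\to0$ and $N\to\infty$ along which $\kappa$ stays bounded. Divide extensive quantities by a reference number that is comparable to $N$ and independent of $a$. Suppose that $\Omega$, so normalized, converges to $\Omega_\infty$ on an open interval of $1/a$. By concavity, the normalized contact converges to $4\pi\,\partial\Omega_\infty/\partial(-1/a)$ wherever this derivative exists. There, by Eqs. (5) and (9), every limit of the normalized distributions satisfies

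$$
\lim_{e\to\infty}2\pi^2\sqrt{2e}\,N^>_\sigma(e)=\lim_{\nu\to\infty}2\pi^2\sqrt\nu\,\Gamma^>(\nu)=4\pi\frac{\partial\Omega_\infty}{\partial(-1/a)} . \tag{20}
$$

This is the grand-canonical form of the three-way comparison made in Ref. [3], with the thermodynamic limit taken before the tails are read off.

The generalized virial theorem makes the momentum bound easy to test. For a stationary state in a harmonic trap, in the zero-range limit, it reads $E-2V=-C/(8\pi a)$ [1], so that $\mathcal E_0=3V-E$. Consider a balanced gas with isotropic $n(k)$, and use the units of Ref. [3]: momenta in $k_F$, energies per particle in $E_F$, the contact in $Nk_F$, and $\int_kn=1/2$. Equation (3) becomes

$$
\int_0^\infty dk\,\Big(\sqrt{k^4n(k)}-\sqrt C\Big)^2\le\pi^2\,(3V-E). \tag{21}
$$

Every quantity here was measured in that experiment. Since the integrand is nonnegative, the inequality can be checked on any finite range of momenta, without choosing where the tail begins.

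In conclusion, we have proved the momentum and rf Tan relations with errors that are uniform in the size of the gas, and we have located the photoemission weight that links them. The momentum bound is explicit, has an optimal constant, and holds in every state. The rf bound holds in equilibrium, at any temperature and spin composition, without final-state interactions. We do not expect its exponent $1/18$ to be optimal, and we have not evaluated its constant. It therefore does not numerically certify the window $\nu>5E_F$ used near unitarity in Ref. [3]. It does establish that the rf tail measures the thermodynamic contact beyond a detuning set by intensive quantities alone.

---

[1] S. Tan, Ann. Phys. **323**, 2952, 2971 and 2987 (2008).

[2] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[3] J. T. Stewart, J. P. Gaebler, T. E. Drake, and D. S. Jin, Phys. Rev. Lett. **104**, 235301 (2010), arXiv:1002.1987.

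[4] Y. Sagi, T. E. Drake, R. Paudel, and D. S. Jin, Phys. Rev. Lett. **109**, 220402 (2012); B. Mukherjee *et al.*, Phys. Rev. Lett. **122**, 203402 (2019).

[5] P. Pieri, A. Perali, and G. C. Strinati, Nature Phys. **5**, 736 (2009).

[6] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010).

[7] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **104**, 223004 (2010).

[8] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[9] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150 (2026).

[10] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[11] E. L. Giacomelli, C. Hainzl, P. T. Nam, and R. Seiringer, *The Huang–Yang conjecture for the low-density Fermi gas*, arXiv:2505.22340 (2025).

[12] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 5.3.

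[13] D. Bohm, Phys. Rev. **75**, 502 (1949).

[14] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Sec. 2.2.
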